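# Resistivity Peak of Polarons Scattered by Two Level Systems: Exact Thresholds versus Dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kubo formula is evaluated for non degenerate polarons of hopping $J$ scattered by dilute two level systems of splitting $\Delta$. The term linear in the defect concentration is obtained exactly at any coupling $V$, with a bound on the remainder. For $\Delta\ll J$, the couplings which give a non metallic resistivity in the range $\Delta\le k_BT\ll J$ are determined. The chain has no lower threshold. The square lattice has the sharp threshold $2^{1/6}\pi\sqrt3\,J(\Delta/J)^{1/3}/\sqrt{\ln(J/\Delta)}$. The cubic lattice requires $V$ close to $3.957J$. Strong coupling restores metallic behavior in all three cases. The largest peak contrast scales as $(J/\Delta)^{1/2}$ in one and three dimensions, and as $\ln^2(J/\Delta)$ in two.

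## I. Introduction

Resistivity maxima have been associated with polarons since Holstein's work on molecular crystals [1]. Zoli [2] proposed a structural origin for them: scattering of the polaron by an atom which tunnels in a double well. Using selected atomic paths and a phase shift formula, he found a broad peak above a coupling threshold that grows with the dimensionality. Those results were computed for chosen parameters, with no estimate of the error.

Later work has treated related models more accurately. Krsnik *et al.* [3] obtained the exact $T$ matrix of an impurity with a harmonic mode and computed the 3D mobility from the Boltzmann equation. Rammal, Ciuchi and Fratini [4] studied a carrier coupled to a Two Level System (TLS) on every site, by Lanczos diagonalization on chains and by dynamical mean field theory. Ragni *et al.* [5] found a non monotonic mobility in Monte Carlo simulations of a double well chain, and Chou [6] analyzed resonant reflection by TLS in a chain. Resonant scattering by static neutral impurities is much older [7]. To our knowledge, none of this work determines which couplings give non metallic transport in each dimension.

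We answer that question here for dilute defects in a wide band. The on-site $T$ matrix and its limiting power laws are standard [3,7,8]. What we add is a derivation of the resistivity with an error bound, necessary and sufficient conditions on the coupling, the shape of the peak and its largest possible contrast.

## II. The Model

One polaron moves on the lattice $\mathbb Z^d$, $d=1,2,3$. Each site belongs independently, with probability $c$, to a set $\mathcal D$ of defects:

$$
H=\sum_{\bf k}\epsilon_{\bf k}c^\dagger_{\bf k}c_{\bf k}+\sum_{j\in\mathcal D}\Big(\Delta\,|2\rangle\langle2|_j+V\sigma_j\,c_j^\dagger c_j\Big),\qquad \epsilon_{\bf k}=2J\sum_{i=1}^d(1-\cos k_i). \tag{1}
$$

The TLS levels $s=1,2$ have energies $E_1=0$ and $E_2=\Delta>0$. The operator $\sigma=|1\rangle\langle2|+|2\rangle\langle1|$ measures which well the atom occupies.

Eq. (1) is an operator version of the model of Ref. [2], with $V=2\lambda Q_0$. There $\Delta$ is tied to $V$, while here the two are independent. The electron-phonon coupling and the molecular forces fix the polaron hopping $J$. Relaxation by the host is described by a constant rate $\eta$ [9].

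We set $J=\hbar=k_B=1$, take unit lattice spacing, and write $\beta=1/T$ and $Z=1+e^{-\beta\Delta}$. The letter $C$ denotes positive constants, and $\asymp$ means equality up to such constants.

**The resistivity.** Let $v$ be the velocity along the first axis. For a non degenerate gas of density $n$, the Kubo formula reads

$$
\frac1{ne^2\rho}\equiv\chi=\frac1{\overline B}\int_0^\infty dt\,e^{-\eta t}\,\overline{A(t)}, \tag{2}
$$

$$
A(t)=Z^{-|\mathcal D|}\int_0^\beta d\tau\,{\rm Tr}_{\mathcal D}\langle0|e^{-(\beta-\tau)H}v\,e^{-\tau H}v(t)|0\rangle,\qquad B=Z^{-|\mathcal D|}\,{\rm Tr}_{\mathcal D}\langle0|e^{-\beta H}|0\rangle .
$$

The bar averages over $\mathcal D$, the trace runs over the TLS, and $|0\rangle$ places the polaron at the origin. We work on a torus whose size tends to infinity first. At $c=0$ one has $B=Z_b$ and $\chi=1/(m\eta)$, where

$$
Z_b=\big[e^{-2\beta}I_0(2\beta)\big]^d,\qquad m=\frac{I_0(2\beta)}{2I_1(2\beta)} .
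$$

We first bound the dependence on $c$, at fixed $T,V,\Delta$. Expand the exponentials in $A$ in powers of the hopping, so that each term is a closed polaron path. The real time factors are unitary. Hölder's inequality for traces therefore bounds the TLS trace of a path by $e^{\beta V}Z^{|\mathcal D|}$. Defects which the path does not visit cancel against their factors $Z$.

Paths with $\ell$ hops have total weight at most $C[C(1+t)]^\ell/\ell!$. Hence deleting the defects beyond a distance $R$ changes $A$ by at most $C2^{-R}e^{C(1+t)}$. Expanding only the imaginary time factors, and using $\|v(t)\|\le2$, also gives $|A|\le C$.

Write $A$ as a telescoping sum over the radii $R_0,2R_0,4R_0,\dots$, with $R_0$ a large multiple of $1+t$. If a function depends on $\ell$ sites, the $i$-th $c$ derivative of its average is at most $(2\ell)^i$ times its supremum. Therefore

$$
|\partial_c^i\overline{A(t)}|\le C(1+t)^{id},\qquad i=0,1,2,
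$$

and these derivatives have infinite volume limits. The same argument applies to $B$. For small $c$ and $\eta$ it follows that $|\partial_c^i\chi|\le C\eta^{-1-id}$. When $c\eta^{-d}$ is small, $\chi\ge1/(2m\eta)$, and so

$$
|\partial_c^2\chi^{-1}|\le C\eta^{1-2d}. \tag{3}
$$

By translation invariance, $\partial_c\overline A$ at $c=0$ is the change in the full trace caused by one defect at the origin. In the eigenbasis of that problem, the time integral of the trace is

$$
\frac1Z\sum_{a,b}|v_{ab}|^2\,W(\mathcal E_a,\mathcal E_b)\,\frac{\eta}{\eta^2+\omega^2},\qquad W(E,E')=\frac{e^{-\beta E}-e^{-\beta E'}}{E'-E},
$$

with $\omega=\mathcal E_a-\mathcal E_b$. As in the memory function method [10], we use

$$
\frac\eta{\eta^2+\omega^2}=\frac1\eta-\frac{\omega^2}{\eta^2}\,\frac{\eta}{\eta^2+\omega^2}.
$$

The defect then changes the integral by $\alpha/\eta-Y(\eta)/\eta^2$. Here $\alpha=\partial_c\overline{A(0)}$ does not depend on $\eta$, and $Y$ is the sum above with $v$ replaced by

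$$
[H,v]=V\sigma\big(|0\rangle\langle v|-|v\rangle\langle0|\big),\qquad |v\rangle=v|0\rangle .
$$

Under reflection of the first axis, $|0\rangle$ is even and $|v\rangle$ is odd. Odd states vanish at the defect and so propagate freely. Thus $Y$ factorizes exactly:

$$
Y(\eta)=\frac{2V^2}{Z}\sum_s\int d\mu_s(E)\int d\epsilon\,M(\epsilon)\,W(E,\epsilon+E_s)\,\frac{\eta}{\eta^2+(E-\epsilon-E_s)^2}. \tag{4}
$$

Here $\mu_s$ is the spectral measure of $H$ in the state $|0,\bar s\rangle$, where $\bar s$ is the level other than $s$. The function $M(\epsilon)$ is the density of states $N(\epsilon)$ weighted by $v^2$.

Integration by parts gives $M'=(2d-\epsilon)N/d$. So $M$ is continuous with compact support. As $\eta\to0$, the inner integral in Eq. (4) therefore tends uniformly to $\pi\beta e^{-\beta E}M(E-E_s)$.

Let $g(E)$ be the free retarded on-site Green function, with ${\rm Im}\,g=-\pi N$. A subscript $s$ on $g,N,M$ means evaluation at $E-E_s$. Inverting the $2\times2$ resolvent at the defect shows that $V^2\mu_s$ has the Stieltjes transform

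$$
\mathcal T_s=\frac{V^2g_{\bar s}}{D}=\Big(\frac1{V^2g_{\bar s}}-g_s\Big)^{-1},\qquad D=1-V^2g_1g_2 . \tag{5}
$$

Since ${\rm Im}\,\mathcal T_s^{-1}\ge-{\rm Im}\,g_s$, the function $\mathcal T_s$ is locally bounded wherever $M_s>0$. On that set $\mu_s$ is absolutely continuous, and $2\pi V^2d\mu_s=\Gamma_s\,dE$ with

$$
\Gamma_s=-2\,{\rm Im}\,\mathcal T_s=2\pi V^2\,\frac{N_{\bar s}+V^2|g_{\bar s}|^2N_s}{|D|^2}\le\frac2{\pi N_s}. \tag{6}
$$

Finally, Eq. (2) gives $\partial_c\chi^{-1}=m^2Y(\eta)/Z_b+O(\eta)$ at $c=0$. Together with Eq. (3), this proves the following.

**Result 1.** *For any $T,V,\Delta>0$, in the limit $\eta\to0$ with $c/\eta^{2d-1}\to0$,*

$$
ne^2\rho=m\eta+c\,[r(T)+o(1)],\qquad r(T)=\frac{m^2}{T Z_bZ}\int_0^\infty dE\,e^{-\beta E}F(E),\qquad F=M_1\Gamma_1+M_2\Gamma_2 . \tag{7}
$$

The rest of the paper concerns the defect resistivity $r$. Since $v_{\bf k}^2\le4\epsilon_{\bf k}$ and $\mu_s$ has unit mass, Eq. (6) gives, for $\Delta\le1$,

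$$
F(E)\le\frac{16}\pi E,\qquad \int F\,dE\le C\min(V^2,1). \tag{8}
$$

At high temperature $r\propto T$. At low temperature $r\to0$, because $\Gamma_1(E)\to0$ at the band edge. The only exception is $D(0)=0$ in 3D. Apart from that case, any interval with $dr/dT<0$ lies between a resistivity peak and a minimum.

**The slope at low temperature.** Put $u=E/T$, $x=\Delta/T$ and $\nu=d\ln r/d\ln T$. Let $\langle\cdot\rangle$ be the average with weight $F(Tu)e^{-u}du$. The Bessel asymptotics give

$$
m=\tfrac12\big(1+\tfrac T4+\dots\big),\qquad Z_b=\Big(\frac T{4\pi}\Big)^{d/2}\big(1+\tfrac{dT}{16}+\dots\big),
$$

and therefore

$$
\nu=\langle u\rangle-\frac{x}{e^x+1}-1-\frac d2+\Big(\frac12-\frac d{16}\Big)T+O(T^2). \tag{9}
$$

In particular,

$$
F\propto u^p+(u-x)_+^p\quad\Longrightarrow\quad\nu\to p-\frac d2 . \tag{10}
$$

We use the standard forms of $g$ [8], where $\sqrt{-E}=-i\sqrt E$ for $E>0$:

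$$
\begin{aligned}
d=1:&\quad g=-1\big/\big(\sqrt{-E}\sqrt{4-E}\big),\\
d=2:&\quad -4\pi g=\ln\frac{32}{|E|}+i\pi\theta(E)+O(E\ln|E|),&&4\pi N=1+\frac E8+O(E^2),\\
d=3:&\quad g=-G+\frac{\sqrt{-E}}{4\pi}+O(E),&&4\pi^2N=\sqrt E\,[1+O(E)].
\end{aligned} \tag{11}
$$

In 3D, $g$ is bounded and $G=0.25273\ldots$ is Watson's integral [11]. Near the band edge, $M=(4E/d)N[1+O(E)]$.

We consider sequences of parameters with $\Delta\le T\to0$. Passing to subsequences, we may assume that $x$ converges. Errors in $F$ are measured in the norm $\int(1+u)e^{-u}|\cdot|\,du$.

By Eq. (8), energies $E>\sqrt T$ contribute $O\big(\min(V^2,1)T^{-2}e^{-1/\sqrt T}\big)$. Every main term below exceeds $\min(V^2,1)T^3$ in order of magnitude, so these energies may be dropped.

**The chain.** With $p_s=1/|g_s|\simeq2\sqrt{|E-E_s|}$, Eq. (6) gives

$$
\pi F=\frac{2V^4p_1^2}{p_1^2p_2^2+V^4}\quad(E<\Delta),\qquad \pi F=\frac{2V^2(p_1^2+p_2^2)}{p_1p_2+V^2}\quad(\Delta<E<4). \tag{12}
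$$

If $V$ stays bounded away from zero, then $p_1p_2\ll V^2$ and $F\propto u+(u-x)_+$. By Eq. (10), $\nu\to1/2$.

If instead $V^2/T\to0$, we use the bound

$$
F\le CV^2\Big(1+\sqrt{u/|u-x|}\Big), \tag{13}
$$

which follows from Eq. (12) for $E\le1$. After division by $V^2$ it is uniformly integrable. Hence, in norm,

$$
\frac{\pi F}{2V^2}\to\frac{(2u-x)\,\theta(u-x)}{\sqrt{u(u-x)}}.
$$

The substitution $2u=x(1+\cosh y)$ then gives, with $z=\Delta/2T$,

$$
r\simeq\frac{V^2}{\sqrt{\pi T}}\,\frac{zK_1(z)}{\cosh z},\qquad \nu\simeq-\frac12+z\,\frac{K_0(z)}{K_1(z)}+z\tanh z . \tag{14}
$$

For any sequence with $V\to0$, the choice $T=\sqrt{\Delta+V^2}$ has $V^2/T\to0$ and $z\to0$. It yields $\nu\to-1/2$.

**The cubic lattice.** Put $V_3=1/G$. If $V$ stays bounded away from $V_3$, then $D=(1-V^2G^2)[1+O(T^{1/4})]$ uniformly. Up to a relative error $o(1)$, $F$ is then a positive combination of

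$$
M_1N_1+M_2N_2\qquad\text{and}\qquad M_1N_2+M_2N_1 .
$$

The first term gives $\nu\to1/2$ by Eq. (10). With $y=u-x/2$, the second is proportional to $y\sqrt{y^2-x^2/4}\;\theta(y-x/2)$. Its ratio to $y^2$ is nondecreasing for $y>0$, so $\langle y\rangle\ge3$. Eq. (9) again gives a slope of at least $1/2$. The slope of the combination is a weighted mean of the two, so $\nu\ge1/2-o(1)$.

For $V\to V_3$, define

$$
q_s=\sqrt{E_s-E},\qquad \kappa=\frac{4\pi(V^2G^2-1)}{V^2G}\simeq8\pi G^2(V-V_3).
$$

Eq. (11) gives $D=V^2G(q_1+q_2-\kappa)/4\pi+O(E+\Delta)$. For each open channel it follows that

$$
\Gamma_s\simeq\frac{8\pi\big[\sqrt E+\sqrt{(E-\Delta)_+}\big]}{|q_1+q_2-\kappa|^2}. \tag{15}
$$

Choose $T=\sqrt{\Delta+(V-V_3)^2}$. Then $x\to0$ and $\kappa^2/T\to0$, so $\Gamma_s\simeq4\pi/\sqrt E$. Thus $F/T$ tends to a multiple of $u$, with domination provided by Eq. (8). Eq. (10) gives $\nu\to-1/2$.

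**The square lattice.** Here the leading slope can vanish, so corrections are needed. Put

$$
w=\frac V{4\pi},\qquad \Lambda=\ln\frac{32}T,\qquad l_1=\ln u,\qquad l_2=\ln|u-x| .
$$

The logarithm in $g_s$ is $L_s=\Lambda-l_s$, and $L_s\ge\Lambda/2$ for $E\le\sqrt T$. We will use the covariances

$$
{\rm Cov}(u,u)=2,\qquad {\rm Cov}(u,\ln u)=1\qquad\text{for the weight }ue^{-u}. \tag{16}
$$

Suppose first that $V$ stays bounded away from zero. The term $1/(V^2g_{\bar s})$ in Eq. (5) is $O(\Lambda^{-1})$, and its imaginary part is $O(\Lambda^{-2})$. Hence

$$
\Gamma_s=\frac{8\pi^2}{L_s^{2}}\big[1+O(\Lambda^{-2})\big]=\frac{8\pi^2}{\Lambda^2}\Big[1+\frac{2l_s}\Lambda+O\Big(\frac{1+l_s^2}{\Lambda^2}\Big)\Big].
$$

Both channels have the same dependence on their own kinetic energy. Eqs. (9) and (16) give $\nu=2/\Lambda+O(\Lambda^{-2})$, which is positive.

Suppose next that $w\le T^{1/4}$. Discard the energies with $|E-E_s|<V^2T^3$ for $s=1$ or $2$. By Eq. (8), their relative contribution is $O(T^2)$. On the remaining energies $wL_s\le CT^{1/4}\Lambda\to0$, so $|D|^{-2}$ can be expanded. For $u>x$,

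$$
\Gamma_s=2\pi V^2N_{\bar s}\Big[1+3w^2\Lambda^2-2w^2\Lambda\,(l_{\bar s}+l_1+l_2)+\mathcal R\Big]. \tag{17}
$$

The remainder $\mathcal R$ is bounded by $w^2+w^2\Lambda^2T+w^4\Lambda^4$ times a fixed polynomial in $u,|l_1|,|l_2|$. Its contribution is $o(T+w^2\Lambda)$, because $w^2\Lambda^3\to0$.

For $u<x$ one has $\Gamma_1=O(V^2w^2L_2^2)$. This region makes a relative contribution $O(w^2\Lambda^2x^2+w^2)=o(x^2+w^2\Lambda)$.

The leading term is $F\propto(2u-x)\theta(u-x)$, for which $\langle u\rangle=x+1+2/(x+2)$. Its slope is

$$
\nu_0(x)=x-\frac x{x+2}-\frac x{e^x+1}>0,\qquad \nu_0(x)=\frac{x^2}2+O(x^3).
$$

If $x$ stays bounded away from zero, then $\nu=\nu_0(x)+o(1)>0$. If $x\to0$, there are three further contributions:

- The constant $3w^2\Lambda^2$ cancels from $\langle u\rangle$. The next term in Eq. (17) becomes $-6w^2\Lambda\ln u$ and contributes $-6w^2\Lambda$ by Eq. (16).
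- Since $M=(E/2\pi)(1-E/16+\dots)$, the band corrections multiply $F$ by $1+Tu/16$. They contribute $T/8$.
- The explicit term in Eq. (9) contributes $3T/8$.

Altogether,

$$
\nu=\frac{\Delta^2}{2T^2}+\frac T2-6w^2\Lambda+o\big(x^2+T+w^2\Lambda\big). \tag{18}
$$

The first two terms are metallic. They come from thermal activation of the TLS and from the non parabolic band. The third term comes from repeated scattering at the same defect.

The sum of the metallic terms has its minimum $3T_*/4$ at $T_*=(2\Delta^2)^{1/3}$. There $\Lambda=\Lambda_*\simeq\frac23\ln(1/\Delta)$. Equating $6w^2\Lambda_*$ to $3T_*/4$ defines

$$
V_2=2^{1/6}\pi\sqrt3\;\frac{\Delta^{1/3}}{\sqrt{\ln(1/\Delta)}} . \tag{19}
$$

We now show that $V_2$ is the threshold. Let $V\to0$ with $V\ge(1+\varepsilon)V_2$, and take $T=\max(T_*,w^2)$. Then Eq. (18) applies and the metallic terms total at most $3T/4$. If $T=T_*$, the negative term exceeds them by a factor of at least $(1+\varepsilon)^2-o(1)$. If $T=w^2$, it equals $-6T\Lambda$. In both cases $\nu<0$.

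Let instead $V\le(1-\varepsilon)V_2$. Then $w\le T^{1/4}$ for every $T\ge\Delta$.

- For $T\ge T_*/3$, we have $\Lambda\le\Lambda_*+\ln3$, and the metallic terms are at least $3T_*/4$.
- For $T\le T_*/3$, we have $\Lambda\le(\frac32+o(1))\Lambda_*$, and the metallic terms are at least $9T_*/4$.

So $\nu>0$ along any sequence with $\Delta\le T\to0$.

In this last case $\nu$ is also positive for $T\ge T_0$, with $T_0>0$ fixed. As $V,\Delta\to0$, the measures $\mu_s$ tend weakly to $N\,dE$. With $\xi=E-4$, the slope therefore tends, uniformly in $0\le\beta\le1/T_0$, to that of

$$
m(T)\,\frac{\int\cosh(\beta\xi)\,MN\,d\xi}{\int\cosh(\beta\xi)\,M\,d\xi}.
$$

The square lattice $N$ decreases with $|\xi|$, so the ratio of integrals increases with $T$. The slope of $m$ is positive and tends to 1 as $T\to\infty$, so it is bounded below for $T\ge T_0$.

To collect the three cases, take a sequence $(\Delta,V)$ with $\Delta\to0$. Call it *non metallic* if there are temperatures $T\ge\Delta$, tending to zero, at which eventually $dr/dT<0$. When one of the conditions below fails, some subsequence falls under one of the positive slope estimates above.

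**Result 2.**

*(i) In 1D, the sequence is non metallic if and only if $V\to0$.*

*(ii) In 2D, it is non metallic if $V\to0$ and $\liminf V/V_2>1$, and only if $V\to0$ and $\liminf V/V_2\ge1$. If $\limsup V/V_2<1$, then eventually $r$ increases at all $T\ge\Delta$.*

*(iii) In 3D, it is non metallic if and only if $V\to V_3=3.957\ldots$*

**The shape of the peak.** In 1D with $V^2\ll\Delta$, the curve is Eq. (14). The ratio $K_1/K_0$ is the mean of $\cosh y$ with weight $e^{-z\cosh y}$, so it decreases with $z$. Hence $\nu$ increases with $z$ and has exactly one zero. Tabulated Bessel functions place it at $z\simeq0.494$, that is $T_{\max}\simeq1.01\Delta$.

In 2D, put $V=bV_2$ with fixed $b>1$, and $T=\tau T_*$. Eq. (18) becomes

$$
\frac\nu{T_*}\to\frac{2\tau^3-3b^2\tau^2+1}{4\tau^2}.
$$

The two positive roots locate the peak and the minimum which follows it. They merge at $\tau=1$ as $b\to1$.

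In 3D, put $\kappa=a\sqrt\Delta$ with fixed $a<1$. In this range the defect has no bound state below the band, since $q_1+q_2>\sqrt\Delta$ for $E<0$. By Eqs. (8) and (15),

$$
\sqrt\Delta\,r\to4\pi\,\frac{\int_0^\infty e^{-xy}\,\Omega(y)\,\varphi_a(y)\,dy}{\int_0^\infty e^{-xy}\,\Omega(y)\,dy},\qquad \Omega(y)=y^{3/2}+(y-1)_+^{3/2}, \tag{20}
$$

where

$$
\varphi_a=\frac{\sin\vartheta}{1+a^2-2a\cos\vartheta}\quad(y=\sin^2\vartheta<1),\qquad \varphi_a=\frac S{S^2+a^2}\quad\big(S=\sqrt y+\sqrt{y-1},\ y>1\big).
$$

The function $\varphi_a$ is continuous. On the first branch its derivative has the sign of $(1+a^2)\cos\vartheta-2a$, and on the second that of $|a|-S$. For every $a<1$ it therefore rises once and falls once, and it vanishes at both ends. So $\varphi_a$ minus a constant changes sign at most twice.

A Laplace transform has no more real zeros, counted with multiplicity, than its integrand has sign changes [12]. Thus the curve (20) takes each value at most twice. A stationary point uses up both occurrences of its value. Since the curve tends to zero as $x\to0$ and as $x\to\infty$, it has exactly one stationary point, a nondegenerate maximum. This peak needs no trapping of the carrier.

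**The largest contrast.** Define

$$
\mathcal C_d=\sup\{\,r(T)/r(1):\ V>0,\ \Delta\le T\le1\,\}.
$$

From here on, constants are independent of $T,V,\Delta$. For $T\le1$, Eqs. (7) and (8) give

$$
r\asymp T^{-1-d/2}\int e^{-\beta E}F\,dE\le CT^{1-d/2}. \tag{21}
$$

Moreover $r(1)\asymp\min(V^2,1)$. The upper bound is Eq. (8). The lower bound follows from Eq. (6) on $\frac12\le E\le1$, where $g_s$ is bounded and $N_s,M_s$ are bounded below.

In 1D, Eqs. (8) and (13) give $r\le CV^2T^{-1/2}$. With Eq. (21), this yields $\mathcal C_1\le C\Delta^{-1/2}$. Eq. (14) attains this order.

In 3D, $g$ is bounded, so $r\le CV^2$ for $V$ below a fixed small constant. For larger $V$, Eq. (21) gives $r/r(1)\le C\Delta^{-1/2}$. Eq. (20) attains this order.

In 2D, fix a small $\varepsilon>0$. For $V\ge\varepsilon/\ln(1/\Delta)$, Eq. (21) gives $r/r(1)\le C\ln^2(1/\Delta)$. For smaller $V$, one has $V|g_s|\le\frac12$ on $E\le1$, except where $|E-E_s|<V^2\Delta^3$. By Eq. (8), those energies and the range $E>1$ add at most $CV^2$ to $r$, so $r\le CV^2$.

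For the lower bound in 2D, take $T=\Delta$ and $w=1/\Lambda$. On $2\le u\le3$ we have $D=O(1/\Lambda)$, so $\Gamma_s$ is bounded below. Hence $r(\Delta)\asymp1$, while $r(1)\asymp\Lambda^{-2}$.

**Result 3.** *As $\Delta\to0$,*

$$
\mathcal C_1\asymp\Delta^{-1/2},\qquad \mathcal C_2\asymp\ln^2(1/\Delta),\qquad \mathcal C_3\asymp\Delta^{-1/2}.
$$

*The limiting curves (14) and (20), which attain the 1D and 3D orders, each have exactly one maximum.*

## III. Conclusion

The resistivity due to dilute two level defects has been derived from the Kubo formula at arbitrary coupling. Its non metallic behavior has been classified for $\Delta\le k_BT\ll J$. With units restored, the results are:

| $d$ | Couplings giving $dr/dT<0$ | Peak temperature | Largest contrast |
|---|---|---|---|
| 1 | $0<V\ll J$ | $1.01\,\Delta/k_B$ for $V^2\ll J\Delta$ | $(J/\Delta)^{1/2}$ |
| 2 | $\dfrac{6.11\,J(\Delta/J)^{1/3}}{\sqrt{\ln(J/\Delta)}}<V\ll J$ | $(2J\Delta^2)^{1/3}/k_B$ at threshold | $\ln^2(J/\Delta)$ |
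| 3 | $\lvert V-3.957J\rvert\ll J$ | of order $\Delta/k_B$ in Eq. (20) | $(J/\Delta)^{1/2}$ |

These results establish the ordering of the thresholds with dimensionality that was proposed in Ref. [2]. They also change that picture in two respects. First, the non metallic couplings form a window, and strong coupling is metallic in every dimension. Second, the 3D peak is confined to a narrow window but is as pronounced there as the 1D peak, while the 2D peak is the weakest.

Several limits of the analysis should be kept in mind. The carriers are non degenerate, and the phonons enter only through $J$ and $\eta$. Ref. [2] used a Fermi surface formula with $\Delta$ comparable to the polaron bandwidth, so its numerical curves are not tested here. Eq. (7) holds at any $\Delta/J$, but Results 2 and 3 are asymptotic, and the 2D threshold is approached only logarithmically. Temperatures far below $\Delta$ have not been classified. Finally, we have assumed that host relaxation dominates defect scattering. The opposite regime, in which localization [4] can matter, remains open.
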